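\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\beta}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\boe}{\mathbf{e}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\boM}{\mathcal{M}}
\newcommand{\uf}{\underline{f}}
\newcommand{\nor}[2]{\left\|#1\right\|_{#2}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{alpthm}{Theorem}
\renewcommand{\thealpthm}{\Alph{alpthm}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Isolated equivariant chiral skyrmions\\ via an explicit barrier and inner variations}
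\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the results of Ibrahim and Shimizu on the existence, shape, stability and instability of equivariant chiral skyrmions beyond the Bogomol'nyi case. One explicit subsolution produces the profile for all parameter values. It also yields the optimal rate of convergence to the harmonic map, without any resolvent estimate. Stability follows from a change of variables in the plane, which makes the integrand of the Hessian nonnegative, and instability follows from an area-preserving stretch.

\medskip\noindent
\textbf{Keywords:} skyrmion, Landau--Lifshitz energy, subsolution, inner variation

\noindent
\textbf{Mathematics Subject Classification:} 34B40, 35B25, 35C08, 82D40
\end{abstract}

\section{Introduction}

\subsection{Introduction}

Chiral skyrmions are localized magnetization patterns sustained by the Dzyaloshinskii--Moriya interaction \cite{BogYab89,Leo16}. They are modeled by critical points of the Landau--Lifshitz energy
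\[
E[\bn]=D[\bn]+rH[\bn]+\int_{\R^2}W\,dx,\qquad r>0,
\]
on $H^1_{\boe_3}=\{\bn:\R^2\to\mathbb S^2\mid \bn-\boe_3\in H^1\}$, where
\[
D[\bn]=\frac12\int_{\R^2}|\nabla\bn|^2dx,\quad
H[\bn]=\int_{\R^2}(\bn-\boe_3)\cdot\nabla\times\bn\,dx,\quad
W=h(1-n_3)+\frac k2(1-n_3^2).
\]
For $k=0$, minimizers of degree $-1$ were found in \cite{Mel14}. Symmetric solutions close to harmonic maps were studied in \cite{LiMel18,GusWan21}. Ibrahim and Shimizu \cite{IS} treated the whole range $h>|k|$. In this range a dilation reduces the coefficients to $h=\be^2+1$ and $k=\be^2-1$ with $\be>0$, so that
\[
W=\tfrac12(1-n_3)\left(1-n_3+\be^2(3+n_3)\right).
\]
The Euler--Lagrange equation is then
\begin{equation}\label{EL}
\begin{gathered}
-\Delta\bn+2r\nabla\times\bn-(h+kn_3)\boe_3=\Lambda\bn,\\
\Lambda=|\nabla\bn|^2+2r\,\bn\cdot\nabla\times\bn-hn_3-kn_3^2,
\end{gathered}
\end{equation}
and the Hessian at a solution is
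\begin{equation}\label{Hess}
\boH[\bphi]=\int_{\R^2}\left(|\nabla\bphi|^2+2r\,\bphi\cdot\nabla\times\bphi-k\phi_3^2-\Lambda|\bphi|^2\right)dx,
\qquad \bphi\in H^1,\ \bphi\cdot\bn=0.
\end{equation}

We consider equivariant maps, written in polar coordinates $(\rho,\psi)$ as
\begin{equation}\label{equiv}
\bn=(-\sin\psi\sin f(\rho),\ \cos\psi\sin f(\rho),\ \cos f(\rho))^T.
\end{equation}
For them, \eqref{EL} on $\R^2\setminus\{0\}$ is equivalent to
\begin{equation}\label{ODE}
\boE[f]:=-f''-\frac{f'}\rho+\frac{\sin f\cos f}{\rho^2}-\frac{2r\sin^2f}\rho+U(f)=0,
\end{equation}
where $U(f)=dW/df=\sin f\,(1-\cos f+\be^2(1+\cos f))$. As in \cite{IS}, we set
\begin{gather*}
\boM=\Big\{f\ \Big|\ f,\ f',\ \frac{\sin f}\rho\in L^2_{\rho d\rho},\ f(0)=\pi,\ f(\infty)=0\Big\},\\
\nor{\xi}{X}^2=\int_0^\infty\Big((\xi')^2+\frac{\xi^2}{\rho^2}\Big)\rho\,d\rho .
\end{gather*}
In the Bogomol'nyi case $\be=0$, the harmonic map profile
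\[
\te(\rho)=2\arctan\frac{2r}\rho
\]
solves \eqref{ODE}. The associated map is minimizing for $r\le1$ and unstable for $r>1$ \cite{DorMel17,IS23}.

\subsection{Main results}

We reprove Theorems A and B of \cite{IS} in the following form. Put
\[
r_*(\be)=\frac{2+\be^2}{2\sqrt{1+\be^2}}>1 .
\]

\begin{alpthm}\label{TA}
For all $r,\be>0$, equation \eqref{ODE} has a solution $f=f_{r,\be}\in\boM$ with the following properties.
\begin{itemize}
\item (Pointwise bound and exponential decay) $0<f<\te$ on $(0,\infty)$. For each $0<\delta<1$ there is $\rho_\delta=\rho_\delta(r,\be)$ such that
\begin{equation}\label{decay}
e^{-(1+\delta)\sqrt2\be\rho}<f(\rho),\ -f'(\rho)<e^{-(1-\delta)\sqrt2\be\rho}\qquad(\rho\ge\rho_\delta).
\end{equation}
\item (Difference estimate) There are $\be_0\in(0,1]$ and $C>0$, depending only on $r$, such that
\begin{equation}\label{diff}
C^{-1}\be\le\nor{f-\te}{X}\le C\be\qquad(0<\be<\be_0).
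\end{equation}
\item (Monotonicity) If $r\le r_*(\be)$, in particular if $r\le1$, then $f'+\rho^{-1}\sin f<0$ on $(0,\infty)$.
\end{itemize}
\end{alpthm}

\begin{alpthm}\label{TB}
The map $\bn$ given by \eqref{equiv} with $f=f_{r,\be}$ is a critical point of $E$, and the following hold.
\begin{itemize}
\item (Stability) If $r\le r_*(\be)$, then $\boH[\bphi]\ge0$ for all $\bphi\in H^1(\R^2;\R^3)$ with $\bphi\cdot\bn=0$.
\item (Instability) If $r>1$, there is $\be_1(r)\in(0,\be_0)$ such that, for $0<\be<\be_1$, every neighborhood of $\bn$ in $H^1_{\boe_3}$ contains a map of strictly smaller energy.
\end{itemize}
\end{alpthm}

\begin{remark}
The statements in \cite{IS} have the upper bound $C_\delta\be^{1-\delta}$ in \eqref{diff}, monotonicity for $r\le1$ and $\be\le1$, and stability for $r\le\frac12$. Our proofs of decay, monotonicity and stability apply to every solution in $\boM$ with $0<f<\te$. The proof of instability applies to every such solution for which $\nor{f-\te}{X}$ is small. As in the proof in \cite{IS}, the energy is lowered by maps that need not be equivariant.
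\end{remark}

\begin{remark}
One correction is needed. In \cite{IS} the decay bounds are printed with $\be$ in place of $\sqrt2\be$, although the limiting coefficient $2\be^2$ of the equation is computed there. By Proposition \ref{Pdecay}, the printed upper bounds for $f$ and $|f'|$ are true, while the lower bounds fail for $\delta<\sqrt2-1$. The correct two-sided estimate is \eqref{decay}.
\end{remark}

\subsection{Difficulty and idea of the proof}

For a function $f$ with values in $(0,\pi)$, we use throughout the quantities
\begin{equation}\label{quant}
\la=-f',\qquad \mu=\frac{\sin f}\rho,\qquad \om=\sqrt{2W},\qquad z=\rho\tan\frac f2 .
\end{equation}

\subsubsection*{Construction of solutions and difference estimate}
It was observed in \cite{IS} that $\te$ is a supersolution and $0$ is a subsolution. The latter does not preserve the condition $f(0)=\pi$, so bubbling has to be excluded there. The difference estimate is delicate because $\te$ has infinite energy when $\be>0$. We remove both difficulties with a better subsolution. The profile $\te$ corresponds to $z\equiv2r$, and a suitable Gaussian $z$ gives a subsolution with the value $\pi$ at the origin. For small $\be$ the two barriers are already at the optimal distance from each other.

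\subsubsection*{Shape analysis}
Equation \eqref{ODE} can be read as a first order equation for either of $\la\pm\mu$. Integrating factors then give the chain
\begin{equation}\label{chain}
0<\la-\mu<\om<\la+\mu ,
\end{equation}
whose first inequality is the monotonicity in Theorem \ref{TA}.

\subsubsection*{Stability and instability}
When $\la,\mu>0$, every tangent field comes from a displacement of the plane. The term $H$ is affine in the displacement, so it drops out of the Hessian. What remains is a quadratic form in the gradient of the displacement, and \eqref{chain} says that this form is positive at each point. For instability we stretch the plane linearly. This is the elliptic deformation familiar in physics \cite{BogHub94,Leo16}.

\subsubsection*{Comparison with the related results}
Apart from \cite{IS}, the closest works are three recent papers which prove global minimality by calibration: Duan \cite{Duan} for $k=0$, Di Fratta, Muratov, Simon and Slastikov \cite{DMSS} for $h=0$, and Li \cite{Li} for $h>|k|$. Li constructs a decreasing profile for all $r,\be>0$, and proves minimality and linear stability under a condition equivalent to $r\le r_*(\be)$. The stability range in Theorem \ref{TB} is therefore due to Li, and we do not reprove the stronger property of global minimality. The main theorems of these papers do not cover the bound $f<\te$, the difference estimate or the instability.

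\begin{table}[ht]
\centering\small
\begin{tabular}{|p{1.8cm}||p{4.1cm}|p{3.9cm}|p{3.4cm}|}
\hline
 & \cite{IS} & \cite{Li} & This paper\\
\hline
Existence & Three constrained minimization problems & Singular initial value problem and shooting & One explicit barrier\\
\hline
Difference estimate & Local convexity and uniform resolvent estimates & --- & The same barrier\\
\hline
Stability & Monotonicity and analysis of Fourier modes & Profile inequalities, calibration, limits at the poles, degree formula & Profile inequalities and a change of variables\\
\hline
Instability & Perturbation of \cite{IS23} & --- & One explicit stretch\\
\hline
\end{tabular}
\end{table}

The inequalities $|\la-\mu|<\om<\la+\mu$ are not new. They are the triangle inequalities of \cite{Duan} for $\be=1$, and they correspond to the singular-value barriers of \cite{Li}. Steps 1 and 3 in the proof of Proposition \ref{Pmono} use the same integrating factor method as \cite{Duan}. Step 2 is a shortened form of the minimum point argument in \cite{IS}. Our formula for the Hessian is an infinitesimal counterpart of the calibration identities, but it is obtained without constructing a calibration. Inner variations themselves are classical; see \cite{IwaOnn} for the Dirichlet energy. We also note that \cite{Duan} uses a rational modification of the harmonic profile as a supersolution, in order to bound $f'(0)$.

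\subsection{Notations and organization of the paper}

A prime denotes $d/d\rho$, and the subscript $t$ denotes differentiation in $t=\log\rho$. We call a solution $f\in C^\infty(0,\infty)$ of \eqref{ODE} \emph{admissible} if
\[
0<f<\te,\qquad f(0+)=\pi,\qquad \int_0^1\frac{\sin^2f}\rho\,d\rho<\infty .
\]
Every solution in $\boM$ with $0<f<\te$ is admissible. Note that $0<f<\te$ means $0<z<2r$, and that $\te\le4r/\rho$.

In Section \ref{S2} we construct an admissible solution and prove \eqref{diff}. In Section \ref{S3} we show that admissible solutions belong to $\boM$ and have the remaining properties in Theorem \ref{TA}. Section \ref{S4} proves Theorem \ref{TB}. No result from the literature on skyrmions is used.

\section{Existence: barrier approach}\label{S2}

\subsection{An explicit subsolution}

Let $f:(0,\infty)\to(0,\pi)$ be any smooth function. From $\mu'=-(\la\cos f+\mu)/\rho$ we get
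\begin{equation}\label{first}
\boE[f]=(\la\pm\mu)'+\frac{1\pm\cos f}\rho(\la\pm\mu)-\big(2r\mu\sin f-U(f)\big).
\end{equation}
The half-angle formulas give
\begin{gather}
2r\mu\sin f-U(f)=\sin f\,(1+\cos f)\,g,\qquad g:=\frac{z(2r-z)}{\rho^2}-\be^2,\label{g}\\
(\log z)'=-\frac{\la-\mu}{\sin f},\qquad \Big(\log\frac z{\rho^2}\Big)'=-\frac{\la+\mu}{\sin f}.\label{z}
\end{gather}
For $f=\te$ we have $z=2r$ and $\la=\mu$, hence
\begin{equation}\label{super}
\boE[\te]=\be^2\sin\te\,(1+\cos\te)>0.
\end{equation}

\begin{lem}[Key lemma]\label{Lsub}
For all $r,\be>0$ there is $\ka>0$ such that
\[
\uf(\rho)=\te\big((1+8\ka)e^{\ka\rho^2}\rho\big)
\]
satisfies $\boE[\uf]\le0$. There is $K=K(r)\ge1$ such that one can take $\ka=K\be^2$ whenever $K\be^2\le1$.
\end{lem}

\begin{proof}
Write $f=\uf$ and $s=\ka\rho^2$. Then $z=2re^{-s}/(1+8\ka)$, so $\la-\mu=2\ka\rho\sin f$ by \eqref{z}. Thus $\rho\la=(1+2s)\sin f$ and
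\[
(\la-\mu)'+\frac{1-\cos f}\rho(\la-\mu)=4\ka\sin f\,\big(1-(1+s)\cos f\big).
\]
Using \eqref{first}, \eqref{g} and $\cos f=(\rho^2-z^2)/(\rho^2+z^2)$, we find
\begin{align*}
-\frac{\rho^2\,\boE[f]}{\sin f\,(1+\cos f)}
&=2s^2+z^2\big((1+8\ka)e^s-1-4\ka-2\ka s\big)-\frac{\be^2}\ka s\\
&\ge2s^2+z^2(4\ka+s)-\frac{\be^2}\ka s
\ \ge\ s\Big(s+z^2+4\sqrt\ka\,z-\frac{\be^2}\ka\Big).
\end{align*}
Here we used $e^s\ge1+s$ and $s^2+4\ka z^2\ge4\sqrt\ka\,zs$. At each point, either $s\ge1$ or $z\ge a:=2r/(e(1+8\ka))$. Hence it suffices that
\[
\be^2\le\ka\min\{1,\ a^2+4\sqrt\ka\,a\}.
\]
The right-hand side tends to $\infty$ as $\ka\to\infty$. For $\ka\le1$ it is at least $\ka/K$, where $K=\max\{1,(9e/(2r))^2\}$.
\end{proof}

We set $\be_0=K^{-1/2}$ and fix $\ka$ as in the lemma, with $\ka=K\be^2$ if $\be<\be_0$.

\subsection{Construction and strict pointwise bound}

\begin{prop}\label{Pexist}
For all $r,\be>0$ there is an admissible solution $f=f_{r,\be}$ with $\uf\le f<\te$.
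\end{prop}

\begin{proof}
We have $\rho^2\boE[f]=-f_{tt}+G(t,f)$, where
\begin{align*}
G(t,u)&=G_0(t,u)+\be^2\rho^2\sin u\,(1+\cos u),\\
G_0(t,u)&=\sin u\cos u-2r\rho\sin^2u+\rho^2\sin u\,(1-\cos u).
\end{align*}
We recall the classical theorem on lower and upper solutions \cite[Chapter II]{DeCHab}: if $G$ is continuous, and $\underline u\le\overline u$ are $C^2$ functions on a compact interval with $\underline u_{tt}\ge G(t,\underline u)$ and $\overline u_{tt}\le G(t,\overline u)$, then $u_{tt}=G(t,u)$ has a solution on that interval with $\underline u\le u\le\overline u$.

By Lemma \ref{Lsub} and \eqref{super}, it gives solutions $f_j$ on $-j\le t\le j$ with $\uf\le f_j\le\te$. The functions $f_j$ and $(f_j)_{tt}$, and hence $(f_j)_t$, are bounded on compact sets uniformly in $j$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a solution $f$ on $\R$ with $\uf\le f\le\te$. At a point where $f=\te$, the function $\te-f$ would have a minimum, whereas $(\te-f)_{tt}=-\rho^2\boE[\te]<0$ there. Thus $f<\te$. Finally $0<\pi-f\le\pi-\uf=O(\rho)$ as $\rho\to0$, so $f$ is admissible.
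\end{proof}

\subsection{Difference estimate}

\begin{prop}\label{Pdiff}
Let $0<\be<\be_0$ and $\xi=\te-f_{r,\be}$. Then
\begin{equation}\label{point}
|\xi|+\rho|\xi'|\le C\,m(\rho),\qquad m(\rho):=\min\{\be^2\rho,\ \rho^{-1}\},
\end{equation}
with $C$ depending only on $r$. Moreover, \eqref{diff} holds.
\end{prop}

\begin{proof}
All constants in this proof depend only on $r$.

\textit{Step 1.} We show that $0<\xi\le Cm$. For $\rho\ge1/\be$ this follows from $\xi\le\te\le4r/\rho$. For $\rho\le1/\be$ we have $\ka\rho^2\le K$, so $\sigma=(1+8\ka)e^{\ka\rho^2}$ satisfies $\sigma-1\le C\be^2(1+\rho^2)$. Since $|\te'|=4r/(\rho^2+4r^2)$ is decreasing,
\[
\xi(\rho)\le\te(\rho)-\te(\sigma\rho)\le(\sigma-1)\frac{4r\rho}{\rho^2+4r^2}\le C\be^2\rho .
\]

\textit{Step 2.} We show that $\be^2\rho^2f\le Cm$. Let $R=(2r+4)/\be$. For $\rho\ge R$ we have $f<\te<\pi/2$ and $-\rho^2g\ge\be^2\rho^2-r^2\ge16$. Hence, by \eqref{ODE} and \eqref{g},
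\[
f_{tt}=\sin f\,\big(\cos f-(1+\cos f)\rho^2g\big)\ge16\sin f\ge9f .
\]
The function $u=f-f(R)(R/\rho)^3$ thus satisfies $u_{tt}\ge9u$ for $\rho\ge R$, and it vanishes at $R$ and at infinity. It has no positive maximum, so $u\le0$. Combining this with $f\le4r/\rho$, we obtain
\begin{equation}\label{tail}
f(\rho)\le\frac{4r}\rho\min\Big\{1,\frac{R^2}{\rho^2}\Big\}\qquad(\rho>0),
\end{equation}
which gives the claim.

\textit{Step 3.} For $0\le u\le\te$ we have $|\partial_uG_0|\le1+4r\rho u+2\rho^2u^2\le C$. Since $\te_{tt}=G_0(t,\te)$, Steps 1 and 2 yield
\[
|\xi_{tt}|\le C\xi+2\be^2\rho^2f\le Cm .
\]
On $[t,t+1]$ the weight $m$ varies by at most a factor $e$. Taylor's formula on this interval gives $|\xi_t|\le2\sup|\xi|+\frac12\sup|\xi_{tt}|\le Cm$, and \eqref{point} follows. Therefore
\[
\nor{\xi}{X}^2\le C\int_0^\infty m^2\,\frac{d\rho}\rho=C\be^2 .
\]
Conversely, for $\rho\ge2R$ we have $\te\ge\sin\te\ge2r/\rho$, while $f\le r/\rho$ by \eqref{tail}. Hence $\xi\ge r/\rho$ there, and $\nor{\xi}{X}^2\ge r^2/(8R^2)\ge C^{-1}\be^2$.
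\end{proof}

\section{Shape analysis}\label{S3}

In this section $f$ is an arbitrary admissible solution, and constants may depend on $f$, $r$ and $\be$.

\subsection{Exponential decay}

\begin{prop}\label{Pdecay}
We have $-f'/f\to\sqrt2\be$ as $\rho\to\infty$. In particular, \eqref{decay} holds.
\end{prop}

\begin{proof}
Let $\gamma=\sqrt2\be$. Since $f\to0$, equation \eqref{ODE} reads $(\rho f')'=c(\rho)\rho f$ with $c(\rho)\to\gamma^2$. Thus $\rho f'$ is strictly increasing for large $\rho$. It is negative there, since otherwise $f$ would eventually increase. So $y=-f'/f$ is positive for large $\rho$, and
\[
y'=y^2-\frac y\rho-c(\rho).
\]
Given $0<\eps<\gamma$, there is $\eta>0$ such that, for large $\rho$, we have $y'\ge\eta y^2$ if $y\ge\gamma+\eps$, and $y'\le-\eta$ if $y\le\gamma-\eps$. In the first case $y$ would blow up at a finite radius, and in the second it would reach $0$. Neither is possible, so $y\to\gamma$. It follows that both $f$ and $-f'=yf$ have the form $e^{-(\gamma+o(1))\rho}$.
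\end{proof}

\subsection{Derivative near the origin}

\begin{prop}\label{Porigin}
The functions $\la$ and $\mu$ are bounded, and $f\in\boM$.
\end{prop}

\begin{proof}
Near $0$ we have $f\ge\pi/2$, hence $1+\cos f\le\sin^2f$. By admissibility, \eqref{first} is then a linear equation for $\la+\mu$ whose coefficient and source are integrable near $0$. So $|\la+\mu|\le C$ there. As $\mu>0$, we get $\la\le C$ and thus $\pi-f\le C\rho$. This bounds $\mu$, and then $|\la|$, near $0$. Proposition \ref{Pdecay} covers large $\rho$.
\end{proof}

\subsection{Monotonicity}

The next proposition completes the proof of Theorem \ref{TA}.

\begin{prop}\label{Pmono}
If $r\le r_*(\be)$, then $0<\la-\mu<\om<\la+\mu$ on $(0,\infty)$.
\end{prop}

We use the following observation twice.

\begin{lem}\label{Lsign}
Let $u\in C^1(0,\infty)$ tend to $0$ at $0$ and at $\infty$. Suppose that $u'=pq$, where $p>0$, $q\in C^1$, and $q'<0$ wherever $u\le0$. Then $u>0$.
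\end{lem}

\begin{proof}
Otherwise $u$ attains a nonpositive minimum. At that point $q=0$ and $q'<0$, so $u'<0$ immediately to its right. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmono}]
Let $\nu=U(f)/\om>0$, so that $\om'=-\nu\la$, and let $w_\pm=\om-(\la\pm\mu)$. By \eqref{first},
\[
w_\pm'=\nu(w_\pm\pm\mu)+\frac{1\pm\cos f}\rho(\om-w_\pm)-2r\mu\sin f .
\]
Introduce the integrating factors
\[
I_\pm=\exp\int_1^\rho\Big(\frac{1\pm\cos f(s)}s-\nu(s)\Big)ds,\qquad
J=\exp\int_1^\rho\frac{1-\cos f(s)}s\,ds .
\]
Since $(1\pm\cos f)/\rho=\mu\sin f/(1\mp\cos f)$, we obtain
\begin{equation}\label{w}
(I_\pm w_\pm)'=I_\pm\,\mu\sin f\;q_\pm,\qquad q_\pm=\frac\om{1\mp\cos f}\pm\frac\nu{\sin f}-2r,
\end{equation}
while \eqref{first} and \eqref{g} give
\begin{equation}\label{J}
\big(J(\la-\mu)\big)'=J\sin f\,(1+\cos f)\,g .
\end{equation}
In terms of $\tau=\cot^2(f/2)$, we have
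\[
q_+=A+B-2r,\qquad q_-=\frac A\tau-B-2r,\qquad
A=\sqrt{1+\be^2+2\be^2\tau},\qquad B=\frac{1+\be^2\tau}A .
\]
Note that $dA/d\tau>0$, $dB/d\tau=\be^4(1+\tau)/A^3>0$ and $d(A/\tau)/d\tau<0$.

For $\rho\ge1$ we have $I_\pm,J\le\rho^2$. Since $\om\le Cf$, Proposition \ref{Pdecay} shows that $I_\pm w_\pm$ and $J(\la-\mu)$ vanish at infinity. As $\rho\to0$ we have $1-\cos f\to2$ and $\nu\to0$, so $I_-,J\to0$. By Proposition \ref{Porigin}, $I_-w_-$ and $J(\la-\mu)$ also vanish at the origin.

\textit{Step 1.} The sum $A+B$ exceeds its value $2r_*(\be)$ at $\tau=0$, so $q_+>0$. By \eqref{w}, $I_+w_+$ increases strictly to $0$. Hence $\om<\la+\mu$.

\textit{Step 2.} By Step 1 and \eqref{z}, $(z/\rho^2)'<0$ everywhere. Where $\la-\mu\le0$ we also have $z'\ge0$, and there
\[
g'=\Big(\frac z{\rho^2}\Big)'(2r-z)-\frac z{\rho^2}\,z'<0,
\]
because $0<z<2r$. Lemma \ref{Lsign} applied to \eqref{J} gives $\la-\mu>0$.

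\textit{Step 3.} By Step 2, $f'<0$. Hence $\tau'>0$ and $q_-'<0$. Lemma \ref{Lsign} applied to \eqref{w} gives $w_->0$, that is, $\la-\mu<\om$.
\end{proof}

\section{Stability}\label{S4}

Let $f$ be admissible and let $\bn$ be given by \eqref{equiv}. The vectors $\partial_\rho\bn$ and $\rho^{-1}\partial_\psi\bn$ are orthogonal, with lengths $|\la|$ and $\mu$. By Proposition \ref{Porigin}, $\bn$ belongs to $H^1_{\boe_3}$ and is Lipschitz, and $\Lambda$ is bounded. We use the standard fact that $C_0^\infty(\R^2\setminus\{0\})$ is dense in $H^1(\R^2)$. It shows in particular that \eqref{EL} holds weakly on $\R^2$, so $\bn$ is a critical point of $E$.

\subsection{Linear stability}

\begin{prop}\label{Pstab}
If $r\le r_*(\be)$, then $\boH[\bphi]\ge0$ for all $\bphi\in H^1(\R^2;\R^3)$ with $\bphi\cdot\bn=0$.
\end{prop}

The proof rests on one identity. We write $N=\nabla\bn$ for the $3\times2$ Jacobian matrix of $\bn$, and use the Frobenius norm and inner product for matrices.

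\begin{lem}\label{Linner}
Let $\bv\in C_0^\infty(\R^2\setminus\{0\};\R^2)$ have Jacobian matrix $M$. Then
\begin{equation}\label{inner}
\boH[N\bv]=\int_{\R^2}\Big(|NM|^2+(\om^2-\la^2-\mu^2)\det M\Big)dx .
\end{equation}
\end{lem}

\begin{proof}
For small $\eps$, define $\bn_\eps$ by $\bn_\eps(x+\eps\bv(x))=\bn(x)$. At $\eps=0$ we have $\partial_\eps\bn_\eps=-N\bv$ and $\bn\cdot\partial_\eps^2\bn_\eps=-|N\bv|^2$. By \eqref{EL} and \eqref{Hess}, the second derivative of $E[\bn_\eps]$ at $\eps=0$ is therefore $\boH[N\bv]$.

We compute it again by the change of variables $x\mapsto x+\eps\bv(x)$. With $T=\tr M$, its Jacobian determinant is $d=1+\eps T+\eps^2\det M$, and
\[
d\,(\nabla\bn_\eps)(x+\eps\bv(x))=d\,N(I+\eps M)^{-1}=(1+\eps T)N-\eps NM .
\]
The density of $H$ is linear in the gradient, so $H[\bn_\eps]$ is affine in $\eps$. The remaining part of the energy is
\[
\frac12\int_{\R^2}\Big(\frac{(1+\eps T)^2}d|N|^2-2\eps\,\frac{1+\eps T}d\,N:NM+\frac{\eps^2}d|NM|^2+\om^2d\Big)dx .
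\]
Since $(1+\eps T)/d=1-\eps^2\det M+O(\eps^3)$, the coefficient of $\eps^2$ in the parentheses is $|NM|^2+(\om^2-|N|^2)\det M$. Finally, $|N|^2=\la^2+\mu^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pstab}]
The form $\boH$ and the projection $\bphi\mapsto\bphi-(\bphi\cdot\bn)\bn$ are continuous on $H^1$. By density, we may assume that the tangent field $\bphi$ lies in $C_0^\infty(\R^2\setminus\{0\})$. By Proposition \ref{Pmono}, for $x\neq0$ the map $N(x):\R^2\to T_{\bn(x)}\mathbb S^2$ is invertible, with singular values $\la,\mu>0$. Hence $\bphi=N\bv$ with $\bv$ as in Lemma \ref{Linner}. The singular values of $NM$ have product $\la\mu|\det M|$, so
\[
|NM|^2\ge2\la\mu|\det M|.
\]
Squaring the inequalities in Proposition \ref{Pmono} gives $|\om^2-\la^2-\mu^2|<2\la\mu$. Thus the integrand in \eqref{inner} is nonnegative.
\end{proof}

\subsection{Instability}

Together with \eqref{diff}, the following proposition completes the proof of Theorem \ref{TB}.

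\begin{prop}
For $r>1$ there is $\eta=\eta(r)>0$ such that, if $f$ is admissible and $\nor{f-\te}{X}\le\eta$, then every neighborhood of $\bn$ in $H^1_{\boe_3}$ contains a map of strictly smaller energy.
\end{prop}

\begin{proof}
Let $\bn_\eps(x)=\bn(e^\eps x_1,e^{-\eps}x_2)$. Then $\bn_\eps\to\bn$ in $H^1_{\boe_3}$ as $\eps\to0$, and the integral of $W$ does not depend on $\eps$. Each of $D[\bn]$ and $H[\bn]$ is the sum of a term containing $\partial_1\bn$ and a term containing $\partial_2\bn$. These two terms are equal, by equivariance under the rotation through $\pi/2$. Hence
\begin{align*}
E[\bn_\eps]-E[\bn]&=(\cosh2\eps-1)D[\bn]+r(\cosh\eps-1)H[\bn]\\
&=\frac{\eps^2}2\big(4D[\bn]+rH[\bn]\big)+O(\eps^4),
\end{align*}
where
\begin{equation}\label{DH}
4D[\bn]+rH[\bn]=2\pi\int_0^\infty\Big(2(\la^2+\mu^2)-r(\la+\mu)(1-\cos f)\Big)\rho\,d\rho .
\end{equation}
For $f=\te$ we have $\la=\mu=(1-\cos\te)/(2r)$ and $\int_0^\infty\mu^2\rho\,d\rho=2$, so the right-hand side of \eqref{DH} equals $16\pi(1-r^2)<0$. For admissible $f$ we have $|\sin f-\sin\te|\le|f-\te|$ and $|\cos f-\cos\te|\le4r|f-\te|/\rho$. Thus $\la$, $\mu$ and $1-\cos f$ differ from their values at $\te$ by at most $(1+4r)\nor{f-\te}{X}$ in $L^2_{\rho d\rho}$. So \eqref{DH} is negative if $\eta$ is small, and then $E[\bn_\eps]<E[\bn]$ for all small $\eps\ne0$.
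\end{proof}

\end{document}
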